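\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\sphere}{\mathbb S}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\action}{\mathcal A}
\newcommand{\cont}{\mathcal C}
\newcommand{\Ex}{\mathcal E}
\newcommand{\Sub}{\mathcal S}
\newcommand{\dd}{\mathsf d}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\sc Entire minimal parabolic trajectories\\ between arbitrary\\ central configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For positive potentials homogeneous of degree $-\alpha$, we study the set of exponents for which
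there is an entire free-time minimizer with two prescribed asymptotic directions. Barutello,
Terracini and Verzini showed that this set has at most one point when the directions are
non-degenerate global minima of the angular potential. We remove this assumption.

In every dimension we identify a threshold exponent, and we show that it is the only possible one
for any pair of local minima. In the plane, for any pair of directions, the set is an interval whose
endpoints we determine. For Morse potentials it reduces to a point only between two minima. In
dimension three it need not be an interval. The same method shows that Euler's parabolic solution of
the three-body problem is a free-time minimizer if and only if it is not spiraling.
\end{abstract}

%======================================
\section{Introduction and Main Results}\label{sec:intro}
%======================================

Given a positive function $U\in\cont^2(\sphere^{d-1})$, $d\ge2$, and an exponent $\alpha\in(0,2)$,
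let $V(x)=U(x/|x|)/|x|^\alpha$. We deal with the entire solutions of
\begin{equation}\label{eq:newton}
\ddot x=\nabla V(x),\qquad \frac12|\dot x|^2=V(x),
\end{equation}
which minimize the action
\[
\action([a,b];x)=\int_a^b\frac12|\dot x|^2+V(x)\,dt .
\]
Such solutions come from infinity and return there along \emph{central configurations}, that is,
critical points of $U$. They arise when minimizers are blown up near the origin, and for this reason
they govern the occurrence of collisions \cite{BTV,BTV2}.

We use polar coordinates $x=(r,s)$, with $s\in M$. Here $M$ is either $\sphere^{d-1}$ or, when $d=2$
and paths are compared within a homotopy class, the universal covering $\RR$ of the circle. We call
the latter the \emph{planar case}; there we write $\vt$ for $s$, and $U$ is $2\pi$-periodic.

\begin{definition}\label{defi:morse}
Let $\xi^-\ne\xi^+$ belong to $M$. A \emph{parabolic trajectory} associated with $\xi^\pm$ is a
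collisionless solution $x=(r,s)$ of \eqref{eq:newton} on $\RR$ such that $r\to\infty$ and
$s\to\xi^\pm$ as $t\to\pm\infty$. It is a \emph{Morse minimizer} if it is a free-time minimizer, that
is, if each of its compact arcs has least action among the $H^1$ paths in $(0,\infty)\times M$ with
the same ends, defined on any time interval. For fixed $U$ we put
\[
\Ex=\Ex(\xi^-,\xi^+):=\{\alpha\in(0,2):\ \text{there is a Morse minimizer associated with }\xi^\pm\}.
\]
\end{definition}

Allowing competitors through the origin changes nothing, since they can be diverted along
$\{r=\eps\}$ at a cost which vanishes with $\eps$.

So far $\Ex$ has been described when $\xi^\pm$ are \emph{non-degenerate global minima} of $U$. In the
planar case, Barutello, Terracini and Verzini \cite[Theorem 1.2]{BTV} proved that parabolic
trajectories then exist for at most one $\alpha$, that they are all Morse minimizers, and that such
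an exponent does exist if $|\vt^+-\vt^-|>\pi$. For $M=\sphere^{d-1}$ they showed in \cite{BTV2} that
$\Ex$ has at most one point, and they characterized it through a fixed-ends problem. Later
applications of the planar threshold \cite{BCT,Yu} retain the non-degeneracy assumption. For the other
central configurations the known results concern the second variation. The inequality
\begin{equation}\label{eq:spiral}
U''(\bar\vt)<-\frac{(2-\alpha)^2}{8}\,U(\bar\vt)
\end{equation}
forbids minimizers asymptotic to $\bar\vt$ (see \cite{BaSe} and \cite[Corollary 3.2]{BTV}), and Hu
and Yu \cite{HY} related the Morse index of a planar trajectory to the number of zeros of $\dot\vt$.
Whether a maximum of $U$ which does not satisfy \eqref{eq:spiral} can carry minimizers is left open at
the end of \cite[Section 3]{BTV}.

In this paper we assume nothing about $\xi^\pm$. Set $\beta=(2-\alpha)/2$ and, for any $\beta>0$,
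\[
\Sub_\beta:=\left\{w\in\mathrm{Lip}(M):\ w^2+\beta^{-2}|\nabla w|^2\le U\ \text{ a.e.}\right\}.
\]
With the convention $\inf\emptyset=+\infty$, we define
\begin{equation}\label{eq:thresholds}
\begin{split}
\beta_*(\xi)&:=\inf\left\{\beta>0:\ w(\xi)=\sqrt{U(\xi)}\ \text{ for some }w\in\Sub_\beta\right\},\\
\bar\beta&:=\inf\left\{\beta>0:\ w(\xi^\pm)=\pm\sqrt{U(\xi^\pm)}\ \text{ for some }w\in\Sub_\beta\right\},
\end{split}
\end{equation}
and
\[
\beta_*:=\max\{\beta_*(\xi^-),\beta_*(\xi^+)\},\qquad \alpha_*:=2-2\beta_*,\qquad\bar\alpha:=2-2\bar\beta .
\]
Then $\bar\alpha\le\alpha_*\le2$, and these numbers may be negative. By Lemma \ref{lem:busemann}
below, $\alpha\le\alpha_*$ means that the two homothetic motions along $\xi^\pm$ are free-time
minimizers, while $\alpha\le\bar\alpha$ means that their juxtaposition through the origin is one. Our
first result holds in every dimension.

\begin{theorem}\label{theo:main}
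Let $U\in\cont^2$ be positive and $\xi^-\neq\xi^+$.
\begin{enumerate}
\item There is no Morse minimizer for $\alpha>\bar\alpha$. There is one for $\alpha=\bar\alpha$,
provided $0<\bar\alpha<\alpha_*$.
\item Let $\xi^\pm$ be local minima of $U$, possibly degenerate, non-isolated, or at different levels.
Then there is no parabolic trajectory for $\alpha<\bar\alpha$, and for $\alpha=\bar\alpha$ every
parabolic trajectory is a Morse minimizer. In particular $\Ex\subset\{\bar\alpha\}$.
\item Let $\xi^\pm$ be global minima of $U$. Then a Morse minimizer exists if and only if
$\alpha=\bar\alpha$. Moreover $2-2\pi/\dist(\xi^-,\xi^+)\le\bar\alpha<2$, and the first inequality is
strict unless $U$ is constant on a shortest arc joining $\xi^-$ and $\xi^+$.
\end{enumerate}
\end{theorem}

In the planar case we can also describe what happens below the threshold. By time reversal we may
assume $\vt^-<\vt^+$. We say that $\beta>0$ is \emph{crossing} if the problem
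\begin{equation}\label{eq:ode}
y'=\beta\sqrt{U(\vt)-y^2},\qquad y^2<U(\vt),
\end{equation}
has a solution defined on the whole of $(\vt^-,\vt^+)$, and we put
\[
\underline\alpha:=2-2\sup\{\beta:\ \beta\text{ is crossing}\}.
\]
A trajectory is called \emph{monotone} if $\dot\vt$ never vanishes.

\begin{theorem}\label{theo:plane}
Let $M=\RR$, let $U\in\cont^2$ be positive and $2\pi$-periodic, and let $\vt^-<\vt^+$.
\begin{enumerate}
\item The set $\Ex$ is a (possibly empty) interval:
\[
(\underline\alpha,\bar\alpha)\cap(0,2)\ \subset\ \Ex\ \subset\ [\underline\alpha,\bar\alpha].
\]
More precisely, an exponent $\alpha\neq\alpha_*$ belongs to $\Ex$ if and only if
$\alpha\le\bar\alpha$ and $\beta$ is crossing. In this case there is a monotone Morse minimizer.
\item A monotone parabolic trajectory is a Morse minimizer if and only if $\alpha\le\alpha_*$. Along
any Morse minimizer $\dot\vt$ vanishes at most once, and never if one of $\vt^\pm$ is a local minimum.
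\item If $U''(\vt^\pm)\ne0$ and $\Ex\neq\emptyset$, then $\Ex$ is a single point if and only if both
$\vt^-$ and $\vt^+$ are local minima.
\item If $\vt^\pm$ are global minima, then a parabolic trajectory exists if and only if
$\alpha=\bar\alpha$. It is a Morse minimizer, and it is unique up to time translations and scaling.
\end{enumerate}
\end{theorem}

The theorem of \cite{BTV} is contained in Theorems \ref{theo:main}(iii) and \ref{theo:plane}(iv),
which do not require non-degeneracy. The next result shows that maxima do carry entire minimizers,
and that these can be structurally stable. It also shows that Theorem \ref{theo:plane}(i) does not
extend to dimension three.

\begin{theorem}\label{theo:examples}
\begin{enumerate}
\item Let $M=\RR$, $1/2<\mu<1$ and $U(\vt)=\sin^2(\vt/2)+\mu\cos^2(\vt/2)$. For the maxima
$\vt^\pm=\pm\pi$ one has $\Ex=(0,2-\mu^{-1/2}]$. If $\alpha<2-\mu^{-1/2}$, then every periodic
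potential $\cont^2$-close enough to $U$ has a Morse minimizer between two consecutive maxima.
\item There are a positive $U\in\cont^\infty(\sphere^2)$ and $\xi^\pm\in\sphere^2$ such that $\Ex$ is
not an interval.
\end{enumerate}
\end{theorem}

The question about maxima has a counterpart in the $N$-body problem. Homothetic parabolic motions
along minimal configurations are free-time minimizers \cite{LM}, and it has been asked whether any
other configuration has this property \cite{PS} (see also \cite{Mad}). Moeckel, Montgomery and
S\'anchez Morgado \cite{MMS} raised the question for Euler's collinear solutions, and answered it in
the negative when these are \emph{spiraling}, which is the analogue of \eqref{eq:spiral}. Both the
$N$-body potential (with the mass metric) and Gutzwiller's anisotropic Kepler potential have the form
\begin{equation}\label{eq:sum}
V(x)=\sum_j q_j(x)^{-\alpha/2},\qquad q_j\ \text{non-negative quadratic forms},
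\end{equation}
and for them we can compute $\beta_*$ sharply enough to settle the matter.

\begin{theorem}\label{theo:euler}
Let $V$ be as in \eqref{eq:sum}, let $\xi$ be a unit central configuration with $V(\xi)<\infty$, and
\[
Q:=\sum_j q_j(\xi)^{-1-\alpha/2}\,q_j,\qquad \nu:=\max_{|s|=1}\frac{Q(s)}{Q(\xi)}-1 .
\]
If $\nu\le(2-\alpha)^2/(8\alpha)$, then the homothetic parabolic motion along $\xi$ is a free-time
minimizer. This condition is also necessary if the sum has a single term, and in the $N$-body problem
if the bodies of $\xi$ lie in a hyperplane.
\end{theorem}

For an Euler configuration of the Newtonian three-body problem, $\nu$ is the number so denoted in
\cite{MMS}, and spiraling means $\nu>1/8$. Hence \emph{Euler's parabolic homothetic solution is a
free-time minimizer exactly when it is not spiraling}, although Euler configurations are never
minimal. For masses $(m,1,m)$ one has $\nu=7m/(4+m)$, and the condition is $m\le4/55$. Similarly, for
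$V=(\mu x_1^2+x_2^2)^{-1/2}$ with $\mu>1$, the motion along the $x_2$-axis is a free-time minimizer
exactly when $\mu\le9/8$.

Two points remain open. In the plane, when neither end is a local minimum, we do not decide which
trajectories with exactly one zero of $\dot\vt$ are minimizers; by Theorem \ref{theo:plane} this can
affect $\Ex$ only at the value $\alpha_*$. For $d\ge3$ we do not describe $\Ex$ below $\bar\alpha$,
unless both ends are local minima.

Our arguments rest on calibrations, which replace the obstacle problems and the hyperbolicity used in
\cite{BTV,BTV2}. Several ingredients are borrowed. The Hamilton--Jacobi equation on the sphere which
defines $\Sub_\beta$, and the notion of minimizing configuration, are due to Maderna \cite{Mad}.
Busemann functions of homothetic motions were studied by Percino and S\'anchez-Morgado \cite{PS}. The
Lyapunov function $v$ used below and equation \eqref{eq:ode} come from \cite{Dev,BTV}, and the Jacobi
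metric is treated as a cone in \cite{Mont}. The calibration of Section \ref{sec:homothetic} is modeled
on Lawlor's criterion for area-minimizing cones \cite{Law}.

The paper is organized as follows. In Section \ref{sec:jacobi} we relate $\Sub_\beta$ to the geodesics
of the Jacobi metric. Theorem \ref{theo:main} is proved in Section \ref{sec:threshold}, and Theorem
\ref{theo:plane} in Section \ref{sec:plane}. Sections \ref{sec:examples} and \ref{sec:homothetic}
contain the proofs of Theorems \ref{theo:examples} and \ref{theo:euler}, respectively.

%======================================
\section{Jacobi Metric and Subsolutions}\label{sec:jacobi}
%======================================

We write $f=\sqrt U$, $f^\pm=f(\xi^\pm)$ and $U^\pm=U(\xi^\pm)$. The subscripts $\min$ and $\max$
denote extrema over $M$, and $C$ denotes positive constants. In the variable $\rho=r^\beta$ the Jacobi
metric $2V|dx|^2$ becomes, up to the factor $2/\beta^2$,
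\[
g_\beta=U(s)\left(d\rho^2+\beta^2\rho^2|ds|^2\right)\qquad\text{on }X=(0,\infty)\times M .
\]
This metric makes sense for every $\beta>0$, and we work in this larger range. Let $L_\beta$ and
$\dd_\beta$ be its length and distance. The dilation $(\rho,s)\mapsto(\lambda\rho,s)$ multiplies
lengths by $\lambda$, and $L_\beta\le L_{\beta'}\le(\beta'/\beta)L_\beta$ for $\beta\le\beta'$. Moving
radially to $\{\rho=\eps\}$ and back, and letting $\eps\to0$, we get
\begin{equation}\label{eq:vertex}
\dd_\beta\big((\rho_1,s_1),(\rho_2,s_2)\big)\le\rho_1f(s_1)+\rho_2f(s_2).
\end{equation}
Geodesics $\gamma=(\rho,s)$ are always parameterized by arc length $\tau$, and we put $v:=U(s)\rho'$.

\begin{lemma}\label{lem:geod}
Along every geodesic
\begin{equation}\label{eq:geod}
(\rho v)'=1,\qquad \beta\rho\,U|s'|=\sqrt{U-v^2},\qquad v'=\beta|s'|\sqrt{U-v^2}.
\end{equation}
Let $\gamma$ be defined on $\RR$, and translate $\tau$ so that $\rho v=\tau$. Then $\rho$ has its
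minimum at $0$ and diverges at both ends. At each zero of $s'$ one has $\nabla U(s)\ne0$ and
$s''\neq0$, and $v$ is strictly increasing. If $s\to\xi^\pm$ as $\tau\to\pm\infty$, then
$\rho/|\tau|\to1/f^\pm$ and $v\to\pm f^\pm$.
\end{lemma}

\begin{proof}
The second identity expresses unit speed. The Euler--Lagrange equation for $\rho$ reads
$v'=\beta^2\rho\,U|s'|^2$, and it gives the other two. If $\rho v=\tau$, then
\begin{equation}\label{eq:rho2}
(\rho^2)'=2\tau/U(s),
\end{equation}
whence the statements on $\rho$ and the limits. If $s'$ and $\nabla U(s)$ vanished at the same time,
by uniqueness $\gamma$ would be radial, and it would reach $\rho=0$ in finite length. So at a zero of
$s'$ the equation for $s$ gives $2\beta^2\rho^2Us''=(\rho')^2\nabla U\ne0$. Such zeros are therefore
isolated, and $v'>0$ elsewhere.
\end{proof}

We call \emph{connection} a geodesic defined on $\RR$, normalized by $\rho v=\tau$, with
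$s\to\xi^\pm$ as $\tau\to\pm\infty$. We call \emph{line} a connection which minimizes length between
any two of its points. For any path one has $\action\ge(\sqrt2/\beta)L_\beta$, with equality exactly
for the zero-energy parameterization. Since $V$ is bounded along a connection, the corresponding time
$t$ ranges over $\RR$. Thus, for $\beta\in(0,1)$, parabolic trajectories correspond to connections,
and Morse minimizers to lines.

\begin{lemma}\label{lem:sub}
\begin{enumerate}
\item $w\in\Sub_\beta$ if and only if $\rho\,w(s)$ is $1$-Lipschitz for $\dd_\beta$.
\item If $w\in\Sub_\beta$, then $\rho\,(v-w(s))=\tau-\rho\,w(s)$ is non-decreasing along every
connection. If it vanishes identically, the connection is a line.
\item $\Sub_\beta$ increases with $\beta$, contains the constants $c$ with $|c|\le f_{\min}$, and is
stable under $\max$, $\min$ and change of sign.
\item The infima in \eqref{eq:thresholds} are attained when they are positive and finite. Moreover
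$\bar\beta>0$, and $\beta_*(\xi)=0$ if $\xi$ is a global minimum.
\end{enumerate}
\end{lemma}

\begin{proof}
The squared $g_\beta$-norm of the gradient of $\rho w$ is $(w^2+\beta^{-2}|\nabla w|^2)/U$. This gives
(i), and (ii) follows; (iii) is immediate. The elements of $\Sub_\beta$ satisfy $|w|\le f_{\max}$ and
$|\nabla w|\le\beta f_{\max}$, so Ascoli's theorem and (i) show that the infima are attained. The same
bound gives $f^-+f^+\le\bar\beta f_{\max}\dist(\xi^-,\xi^+)$. For the last assertion take
$w\equiv f_{\min}$.
\end{proof}

The variational meaning of the thresholds follows from Busemann's construction.

\begin{lemma}\label{lem:busemann}
One has $\dd_\beta((1,\xi^-),(1,\xi^+))=f^-+f^+$ if and only if $\beta\ge\bar\beta$. In this case
\begin{equation}\label{eq:busemann}
\lim_{R\to\infty}\left[\dd_\beta\big((R,\xi^-),(\rho,s)\big)-Rf^-\right]=\rho\,b(s),
\end{equation}
where $b\in\Sub_\beta$ and $b(\xi^\pm)=\pm f^\pm$. The half-line $\{s=\xi\}$ minimizes length between
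any two of its points if and only if $\beta\ge\beta_*(\xi)$.
\end{lemma}

\begin{proof}
Both ``if'' parts follow from Lemma \ref{lem:sub} and \eqref{eq:vertex}. Conversely, assume that the
distance equals $f^-+f^+$. By dilation, \eqref{eq:vertex} and the triangle inequality,
\[
\dd_\beta\big((R,\xi^-),(\rho,\xi^\pm)\big)=Rf^-\pm\rho f^\pm\qquad\text{for }\rho\le R .
\]
The bracket in \eqref{eq:busemann} is non-increasing in $R$ and $1$-Lipschitz in $(\rho,s)$, and it
equals $\pm\rho f^\pm$ at $(\rho,\xi^\pm)$ for $R\ge\rho$. Hence its limit is finite and
$1$-Lipschitz. By dilation the limit is homogeneous of degree one in $\rho$, and Lemma
\ref{lem:sub}(i) applies. If $\{s=\xi\}$ is minimizing, the same construction with $\xi$ in place of
$\xi^-$ gives $b\in\Sub_\beta$ with $-b(\xi)=f(\xi)$.
\end{proof}

We end this section with two facts on subsolutions which touch $f$. The second one will play the role
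of the non-degeneracy assumption.

\begin{lemma}\label{lem:touch}
\begin{enumerate}
\item If $w\in\Sub_\beta$ and $w(\xi)=f(\xi)$, then $\nabla U(\xi)=0$ and
$w(s)=f(\xi)+O(\dist(s,\xi)^2)$.
\item Let $\beta>\beta_*(\xi)$ and $D=\min\{\dist(\cdot,\xi),1\}$. There are $\eps>0$ and
non-negative $w_0,w_1\in\Sub_\beta$ such that $w_0(\xi)=f(\xi)$ and $w_1=w_0-\eps D^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\omega(t)$ be the maximum of $|w-f(\xi)|$ on the ball of radius $t$ about $\xi$. We have
$|\nabla w|^2\le C(f-w)$, and $f-w\le Ct$ on this ball, so that $\omega(t)\le Ct^{3/2}$. Since
$f\ge w$, this forces $\nabla f(\xi)=0$. Then $f-w\le\omega(t)+Ct^2$ on the ball. Thus
$\omega(t)\le Ct\sqrt{\omega(t)+t^2}$, that is, $\omega(t)=O(t^2)$.

(ii) Choose $\beta_0\in(\beta_*(\xi),\beta)$ and $w_0\in\Sub_{\beta_0}$ with $w_0(\xi)=f(\xi)$.
Replacing $w_0$ with $\max\{w_0,f_{\min}\}$, we may assume $w_0\ge f_{\min}$. For $\eps\le f_{\min}$
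the function $w_1=w_0-\eps D^2$ is non-negative and, by Young's inequality,
\[
w_1^2\le w_0^2-\eps f_{\min}D^2,\qquad
\beta^{-2}|\nabla w_1|^2\le\beta_0^{-2}|\nabla w_0|^2+C\eps^2D^2 ,
\]
with $C$ depending only on $\beta_0$ and $\beta$. Hence $w_1\in\Sub_\beta$ for small $\eps$.
\end{proof}

%======================================
\section{The Threshold Exponent}\label{sec:threshold}
%======================================

This section is devoted to Theorem \ref{theo:main}. We begin with a necessary condition, obtained by
blow-down.

\begin{proposition}\label{propo:necessary}
If there is a line, then $\beta\ge\bar\beta$.
\end{proposition}

\begin{proof}
The points $\gamma(\pm Rf^\pm)$ are at distance $R(f^-+f^+)$. By Lemma \ref{lem:geod}, their images
under the dilation of factor $1/R$ tend to $(1,\xi^\pm)$ as $R\to\infty$. We conclude by Lemma
\ref{lem:busemann}.
\end{proof}

To construct a line we approach the threshold from the side where minimizers avoid the origin.

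\begin{proposition}\label{propo:existence}
If $\beta_*<\bar\beta<\infty$, then there is a line for $\beta=\bar\beta$.
\end{proposition}

\begin{proof}
Fix $\beta_*<\beta_1<\beta_2<\dots$ with $\beta_n\to\bar\beta$. Let $w_0^\pm,w_1^\pm\in\Sub_{\beta_1}$
and $D^\pm$ be given by Lemma \ref{lem:touch}(ii) at $\xi^\pm$, with a common $\eps$. For every $R>0$
and $(\rho,s)\in X$,
\begin{equation}\label{eq:lower}
\dd_{\beta_n}\big((\rho,s),(R,\xi^\pm)\big)\ge Rf^\pm-\rho\,w_1^\pm(s)\ge Rf^\pm-\rho f_{\max}.
\end{equation}
By Lemma \ref{lem:busemann}, the $\dd_{\beta_n}$-distance between the points $(1,\xi^\pm)$ is smaller
than $f^-+f^+$. By \eqref{eq:lower}, almost minimizing curves between them stay away from $\rho=0$.
Having bounded length, they stay in a compact subset of $X$, so that a minimizing geodesic exists.
After a dilation we obtain minimizing $g_{\beta_n}$-geodesics
$\gamma_n=(\rho_n,s_n):[a_n,b_n]\to X$ from $(R_n,\xi^-)$ to $(R_n,\xi^+)$ such that
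\[
a_n\le0\le b_n,\qquad\min\rho_n=\rho_n(0)=1,\qquad b_n-a_n<R_n(f^-+f^+).
\]

\emph{Step 1: uniform control of the ends.} For $\tau\in[0,b_n]$, \eqref{eq:lower} and Lemma
\ref{lem:sub}(i) give
\[
-a_n\ge R_nf^--f_{\max},\qquad \tau\ge\rho_nw_0^+(s_n)-f_{\max},\qquad
b_n-\tau\ge R_nf^+-\rho_nw_1^+(s_n),
\]
where $\rho_n$ and $s_n$ are evaluated at $\tau$. Adding these inequalities we find
$\eps\rho_nD^+(s_n)^2\le2f_{\max}$. The same holds with $D^-$ on $[a_n,0]$. Moreover
$|\tau|\le f_{\max}(1+\rho_n(\tau))$, by minimality and \eqref{eq:vertex}. Hence there are $T$ and $C$,
independent of $n$, such that
\begin{equation}\label{eq:ends}
\dist(s_n(\tau),\xi^\pm)^2\le C/|\tau|\qquad\text{whenever }\pm\tau\ge T .
\end{equation}
Since $\rho_n\ge1$, the derivatives $\rho_n'$ and $s_n'$ are uniformly bounded. Together with
\eqref{eq:ends} and $s_n(b_n)=\xi^+$, this shows that the points $\gamma_n(0)$ lie in a compact set,
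also when $M=\RR$.

\emph{Step 2: $R_n\to\infty$.} Otherwise a subsequence of $\gamma_n$ converges to a curve in $X$ from
$(R,\xi^-)$ to $(R,\xi^+)$ with $L_{\bar\beta}\le R(f^-+f^+)$. Prolong it by the radial segments
$[R,2R]\times\{\xi^\pm\}$. The new curve has length at most $2R(f^-+f^+)$, which by Lemma
\ref{lem:busemann} is the $\dd_{\bar\beta}$-distance between its ends. It is therefore a geodesic.
Since it starts radially, it is radial throughout, contradicting $\xi^-\ne\xi^+$.

\emph{Step 3: conclusion.} By \eqref{eq:lower}, $a_n\to-\infty$ and $b_n\to\infty$. A subsequence of
$\gamma_n$ converges locally uniformly to a curve $\gamma:\RR\to X$ with
$\dd_{\bar\beta}(\gamma(\tau_1),\gamma(\tau_2))=|\tau_2-\tau_1|$. By \eqref{eq:ends} it is a line
associated with $\xi^\pm$.
\end{proof}

Whether lines exist also for $\beta>\bar\beta$ depends on the rate of convergence at infinity. We say
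that the end of a connection at $\pm\infty$ is \emph{fast} if
\[
\rho\left(\dist(s,\xi^\pm)^2+f^\pm-|v|\right)\to0\qquad\text{as }\tau\to\pm\infty .
\]
By Lemma \ref{lem:touch}(i), at a fast end $\rho\,(v-w(s))\to0$ for every subsolution $w$ with
$w(\xi^\pm)=\pm f^\pm$.

\begin{proposition}\label{propo:fast}
If a connection has two fast ends, then $\beta\le\bar\beta$, and it is a line if and only if
$\beta=\bar\beta$.
\end{proposition}

\begin{proof}
Assume $\beta\ge\bar\beta$, and take $w\in\Sub_{\bar\beta}\subset\Sub_\beta$ with
$w(\xi^\pm)=\pm f^\pm$. The non-decreasing function $\tau-\rho\,w(s)$ tends to $0$ at both ends, so it
vanishes and the connection is a line. Furthermore, on any arc the length $L_\beta$ equals the
increment of $\rho w$, which is at most $L_{\bar\beta}$. Since $s$ is not constant, this forces
$\beta=\bar\beta$. If $\beta<\bar\beta$ there are no lines, by Proposition \ref{propo:necessary}.
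\end{proof}

\begin{lemma}\label{lem:rates}
If $\xi^+$ is a local minimum of $U$, then along every connection
\[
\dist(s,\xi^+)=O(\tau^{-1}),\qquad f^+-v=O(\tau^{-2})\qquad\text{as }\tau\to+\infty .
\]
In particular this end is fast. The analogous statement holds for $\xi^-$.
\end{lemma}

\begin{proof}
For large $\tau$ we have $U(s)\ge U^+$, and \eqref{eq:rho2} gives $\rho^2\le\tau^2/U^++C$. Since
$v=\tau/\rho$ increases to $f^+$, we obtain $0<U^+-v^2\le C/\tau^2$. Then, by \eqref{eq:geod},
\[
\beta\dist(s(\tau),\xi^+)\le\int_\tau^\infty\frac{v'}{\sqrt{U^+-v^2}}
=\arccos\frac{v(\tau)}{f^+}=O(\tau^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Part (i) is given by Propositions \ref{propo:necessary} and \ref{propo:existence}, and part (ii) by
Proposition \ref{propo:fast} and Lemma \ref{lem:rates}. In case (iii) we have $\beta_*=0<\bar\beta$.
Let $\delta=\dist(\xi^-,\xi^+)$. The function
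\[
w=-f_{\min}\cos\big(\pi\min\{\dist(\cdot,\xi^-)/\delta,1\}\big)
\]
belongs to $\Sub_{\pi/\delta}$, so that $\bar\beta\le\pi/\delta$. Proposition \ref{propo:existence}
gives a line for $\beta=\bar\beta$, and by (ii) there is none for other values. Along this line
$|v|<f_{\min}$, and
\[
\pi=\int_\RR\frac{v'}{\sqrt{U_{\min}-v^2}}\ge\bar\beta\int_\RR|s'|\ge\bar\beta\delta .
\]
Equality throughout requires that $s$ describe a shortest arc on which $U=U_{\min}$.
\end{proof}

For later use we show that one local minimum is enough for a line to be calibrated by a subsolution.

\begin{lemma}\label{lem:calibrated}
If $\xi^-$ or $\xi^+$ is a local minimum, then for every line there is $b\in\Sub_\beta$ such that
$v=b(s)$ along it.
\end{lemma}

\begin{proof}
Reversing time if necessary, let $\xi^-$ be a local minimum. By Proposition \ref{propo:necessary} we
may take $b$ as in \eqref{eq:busemann}. The function $\tau-\rho\,b(s)$ is non-decreasing and tends to
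$0$ at $-\infty$, so $\tau\ge\rho\,b(s)$.

For the opposite inequality fix $\tau$, and for large $R$ let $\sigma<0$ satisfy $\rho(\sigma)=2R$. By
Lemma \ref{lem:rates}, $-\sigma=2Rf^-+o(1)$ and $\dist(s(\sigma),\xi^-)=O(1/R)$. Join $\gamma(\sigma)$
to $(R,\xi^-)$ by moving $\rho$ and $s$ at constant speed. Since $\nabla U(\xi^-)=0$, this curve has
length at most $(f^-+O(R^{-2}))\sqrt{R^2+O(1)}=Rf^-+o(1)$. As $\gamma$ is minimizing,
\[
\dd_\beta\big((R,\xi^-),\gamma(\tau)\big)-Rf^-\ge\tau-\sigma-2Rf^--o(1)=\tau-o(1).
\]
Letting $R\to\infty$ we obtain $\rho\,b(s)\ge\tau$.
\end{proof}

%======================================
\section{The Planar Case}\label{sec:plane}
%======================================

Throughout this section $M=\RR$ and $I=(\vt^-,\vt^+)$. By \eqref{eq:geod}, on a geodesic arc with
$\vt'>0$ one has $v=y(\vt)$, where $y$ solves \eqref{eq:ode}. The right-hand side of \eqref{eq:ode} is
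locally Lipschitz in the open set $\{y^2<U\}$, so distinct solutions do not meet. Solutions are
increasing and uniformly Lipschitz, and we extend them by continuity to the ends of their domains.
The usual comparison principle holds for $w\in\Sub_\beta$: if $y\ge w$ at a point, then $y\ge w$ to
its right; if $y\le w$ at a point, then $y\le w$ to its left. We also note that
\begin{equation}\label{eq:nohit}
\text{a solution cannot reach the graph of $f$ from the left at a point where $U'>0$,}
\end{equation}
because there $y'\to0$, while $f-y$ is positive and tends to $0$. Symmetrically, it cannot reach the
graph of $-f$ from the right at a point where $U'<0$.

\begin{lemma}\label{lem:monotone}
\begin{enumerate}
\item If $U'(\vt^\pm)=0$, then monotone connections correspond, up to dilations, to the solutions of
\eqref{eq:ode} on $I$ with $y(\vt^\pm)=\pm f^\pm$.
\item A monotone connection is a line if and only if $\beta\ge\beta_*$.
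\item If $\vt^-$ is a local minimum, at most one solution issues from $(\vt^-,-f^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A monotone connection gives such a solution by Lemma \ref{lem:geod}. Conversely, let $z$ be the
zero of $y$, and consider the geodesic through $(1,z)$ with $\rho'=0$ and $\vt'>0$. By
\eqref{eq:rho2} it stays in $\{\rho\ge1\}$, so it is defined on $\RR$. As long as $\vt\in I$, we have
$v=y(\vt)$ and $\vt'>0$. The angle cannot reach $\vt^\pm$ at a finite $\tau$, for then $\vt'=U'=0$,
against Lemma \ref{lem:geod}. Hence it has limits at $\pm\infty$. There $v^2-U\to0$, so the limits are
$\vt^\pm$.

(ii) Necessity follows from Proposition \ref{propo:necessary}, since $\bar\beta\ge\beta_*$. If
$\beta\ge\beta_*$, take $w^\pm\in\Sub_\beta$ with $w^\pm(\vt^\pm)=f^\pm$. The function equal to $-w^-$
to the left of $I$, to $y$ on $I$ and to $w^+$ to the right of $I$ belongs to $\Sub_\beta$. Lemma
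\ref{lem:sub}(ii) then applies.

(iii) Writing $y=-f^-\cos\psi$ near $\vt^-$, with $0<\psi<\pi/2$, we obtain
\[
\psi'=\beta\left(1+\frac{U(\vt)-U^-}{U^-\sin^2\psi}\right)^{1/2}.
\]
The right-hand side is non-increasing in $\psi$. Hence the gap between two ordered solutions is
non-increasing, and it vanishes at $\vt^-$.
\end{proof}

\begin{lemma}\label{lem:crossing}
If $\beta$ is crossing and $0<\beta'\le\beta$, then \eqref{eq:ode} with parameter $\beta'$ has a
solution on $I$ which vanishes somewhere in $I$.
\end{lemma}

\begin{proof}
Let $y$ be a solution on $I$ for $\beta$. If $y(z)=0$, the solution for $\beta'$ vanishing at $z$ is
bounded in modulus by $|y|$, and so it is defined on $I$. If $y>0$, choose $z\in I$ so close to $\vt^-$
that the solution for $\beta'$ vanishing at $z$ exists on $[\vt^-,z]$. To the right of $z$ it lies
between $0$ and $y$. The case $y<0$ is symmetric.
\end{proof}

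\begin{lemma}\label{lem:turning}
Along a line $\vt'$ vanishes at most once. If there is a line, then $\beta$ is crossing.
\end{lemma}

\begin{proof}
Dilations map geodesics to geodesics, so $\rho\,\partial_\rho$ is a Jacobi field along the line. Its
normal component vanishes exactly where $\vt'=0$, and by Lemma \ref{lem:geod} it is not identically
zero. Two zeros would be conjugate points, which a line cannot contain.

If $\vt'$ has a zero, this is a strict extremum of $\vt$. If it is a maximum, then $\vt$ first
increases from $\vt^-$ to a value larger than $\vt^+$. If it is a minimum, then $\vt$ finally
increases from a value smaller than $\vt^-$ to $\vt^+$. In all cases an arc with $\vt'>0$ sweeps $I$,
and it gives a solution of \eqref{eq:ode} on $I$.
\end{proof}

The two necessary conditions found so far turn out to be sufficient.

\begin{proposition}\label{propo:sufficient}
If $\beta\ge\bar\beta$, $\beta>\beta_*$ and $\beta$ is crossing, then there is a monotone line.
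\end{proposition}

\begin{proof}
Take $w\in\Sub_\beta$ with $w(\vt^\pm)=\pm f^\pm$, and let $w_1^\pm$ be given by Lemma
\ref{lem:touch}(ii) at $\vt^\pm$. Replacing $w$ with $\max\{\min\{w,w_1^+\},-w_1^-\}$, we may assume
that $|w|<f$ in $I$. We have $U'(\vt^\pm)=0$ by Lemma \ref{lem:touch}(i). So, by Lemma
\ref{lem:monotone}, it suffices to find a solution on $I$ with boundary values $\pm f^\pm$.

Let $y$ be a solution on $I$. If it does not have these boundary values, by symmetry we may assume
$y(\vt^+)<f^+$. By comparison $y<w$ in $I$. For $\theta\in I$ let $y_\theta$ be the solution with
$y_\theta(\theta)=w(\theta)$. To the left of $\theta$ it satisfies $y<y_\theta\le w$, so it is defined
on $(\vt^-,\theta]$. As $\theta\to\vt^+$, a subsequence converges to a solution $\hat y$ on $I$ with
$y\le\hat y\le w$. The uniform Lipschitz bound gives $\hat y(\vt^+)=f^+$, and
\[
-f^-\le y(\vt^-)\le\hat y(\vt^-)\le w(\vt^-)=-f^-.\qedhere
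\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:plane}]
(i) If $\alpha\in\Ex$, then $\beta\ge\bar\beta$ and $\beta$ is crossing, by Proposition
\ref{propo:necessary} and Lemma \ref{lem:turning}. Conversely, $\alpha\le\bar\alpha$ and
$\alpha\neq\alpha_*$ imply $\beta>\beta_*$, and Proposition \ref{propo:sufficient} applies if $\beta$
is crossing. By Lemma \ref{lem:crossing}, this is the case whenever $\alpha>\underline\alpha$.

(ii) The first two assertions are contained in Lemmas \ref{lem:monotone}(ii) and \ref{lem:turning}. If
one end is a local minimum, then $v=b(\vt)$ by Lemma \ref{lem:calibrated}. Since $v$ is strictly
increasing, $\vt$ is injective. It then has no strict extremum, so $\vt'$ has no zero.

(iii) If both ends are local minima, apply Theorem \ref{theo:main}(ii). Otherwise, by symmetry, let
$\vt^+$ be a maximum, and let $\alpha\in\Ex$. By (i) it suffices to show that some $\beta'>\beta$ is
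crossing. Let $y$ be a solution on $I$ with a zero $z$ (Lemma \ref{lem:crossing}). Choose $\delta>0$
such that $z\in(\vt^-+\delta,\vt^+-\delta)$, $U'>0$ on $[\vt^+-\delta,\vt^+)$, and $U'\ne0$ on
$(\vt^-,\vt^-+\delta]$. By \eqref{eq:nohit}, for any value of the parameter, a solution which is
positive at $\vt^+-\delta$ continues up to $\vt^+$.

If $\vt^-$ is a maximum, the symmetric statement holds at the left end. The claim then follows from
continuous dependence on $\beta$ over $[\vt^-+\delta,\vt^+-\delta]$. If $\vt^-$ is a minimum, let
$\tilde y$ be the solution vanishing at a point slightly to the left of $z$. It lies above $y$, it is
defined on $(\vt^-,\vt^+-\delta]$, and $\tilde y(\vt^-)>-f^-$ by Lemma \ref{lem:monotone}(iii). So its
graph over $[\vt^-,\vt^+-\delta]$ is a compact subset of $\{y^2<U\}$, and continuous dependence applies
again.

(iv) Along any connection $|v|<f_{\min}\le f$, so it is monotone by \eqref{eq:geod}. Since
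$\beta_*=0$, it is a line. We conclude by Theorem \ref{theo:main}(iii) and Lemma
\ref{lem:monotone}(i), (iii).
\end{proof}

\begin{remark}
For $U=2-\cos2\vt$, the function $y=-\cos\vt$ solves \eqref{eq:ode} on $(0,\pi)$ with
$\beta=1/\sqrt3$. So the exponent which \cite[Figure 2]{BTV} locates in $(0.5,1)$ is
$\bar\alpha=2-2/\sqrt3$.
\end{remark}

%======================================
\section{Two Examples}\label{sec:examples}
%======================================

\begin{proof}[Proof of Theorem \ref{theo:examples}(i)]
The function $y=\sin(\vt/2)$ belongs to $\Sub_{\beta_0}$ with $\beta_0=1/(2\sqrt\mu)$, and it solves
\eqref{eq:ode} on $(-\pi,\pi)$. Hence it defines a line. By \eqref{eq:geod}, along this line
$d\log\rho/d\vt=\beta_0^2\,y/y'$, that is, $\rho=C\cos(\vt/2)^{-1/\mu}$. Since $1/\mu<2$ both ends are
fast, and $\bar\beta=\beta_0$ by Proposition \ref{propo:fast}. On $(-\pi,\pi)$ the derivative $U'$ has
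the sign of $\vt$. So, by \eqref{eq:nohit}, the solution vanishing at $0$ is defined on $(-\pi,\pi)$
for every $\beta$. Thus $\underline\alpha=-\infty$, and $\Ex=(0,2-2\beta_0]$ by Theorem
\ref{theo:plane}(i).

Now fix $\beta>\beta'>\beta_0$, and let $\tilde U$ be periodic and $\cont^2$-close to $U$. It has
consecutive maxima $\theta\pm\pi$ and just one critical point between them, so every $\beta$ is again
crossing. Moreover
\[
\tilde U(\theta+\vt)\ge\tilde U(\theta+\pi)\left[1-(1-\mu+o(1))\cos^2(\vt/2)\right],
\]
where $o(1)\to0$ as $\tilde U\to U$. Hence $\tilde U(\theta+\pi)^{1/2}\sin((\vt-\theta)/2)$ belongs to
the class $\Sub_{\beta'}$ of $\tilde U$. The threshold $\bar\beta$ of $\tilde U$ is therefore smaller
than $\beta$, and Theorem \ref{theo:plane}(i) applies.
\end{proof}

In the second example a planar family of lines lies on the equator of $\sphere^2$. Next to it we place
a small well of the potential, which provides a shortcut only for intermediate exponents.

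\begin{proof}[Proof of Theorem \ref{theo:examples}(ii)]
\emph{Step 1: the potential on the equator.} Let $\vt^-=0$, $J=3\pi/2$, $\vt^+=7\pi/4$, and fix an
interval $K=[\theta_1,\theta_2]\subset(\vt^+,2\pi)$. We choose a smooth $2\pi$-periodic $U_0\ge1$ with
the following properties, where $U^+=(f^+)^2=U_0(\vt^+)$:
\begin{itemize}
\item $U_0=1$ on $[0,J]$, $U_0'>0$ on $(J,\vt^+)$, and $U_0'(\vt^+)=0$;
\item $w_0=f^+\cos((\vt^+-\vt)/4)$ satisfies $w_0(J)<1$, and $w_0^2+4(w_0')^2\le U_0$ on $[J,\vt^+]$;
\item $U_0\ge U^+$ on $[\vt^+,\theta_2]$, and $\int_K\sqrt{U_0-U^+}\,d\vt>4(1+f^+)$.
\end{itemize}
Since $w_0^2+4(w_0')^2=U^+\left[1-\frac34\sin^2((\vt^+-\vt)/4)\right]$, the second property holds as
soon as $U_0-1$ is $\cont^2$-small on $[J,\vt^+]$.

Let $G(\beta)=-\cos(\beta J)$, and let $\beta\in(1/2,2/3)$ be so close to $2/3$ that
$G(\beta)>w_0(J)$. The solution $-\cos(\beta\vt)$ of \eqref{eq:ode} on $(0,J]$ continues up to $\vt^+$,
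by \eqref{eq:nohit}. It stays above $w_0$ on $[J,\vt^+]$, so it tends to $f^+$. We extend it by $f^+$
on $[\vt^+,\theta_1]$, let it decrease to $-1$ within $K$ with slope at most $\beta\sqrt{U_0-U^+}$ in
modulus, and extend it by $-1$ on $[\theta_2,2\pi]$. This gives a $2\pi$-periodic subsolution $y_\beta$
for $U_0$, which calibrates a planar line from $\vt^-$ to $\vt^+$.

Near $2/3$ the function $G$ is strictly concave, with $G(2/3)=1$ and $G'(2/3)=0$. So its tangent at a
point $\beta_2<2/3$ close to $2/3$ has slope $k>0$ and intercept in $(0,1)$. Choose
$\beta_1<\beta_2<\beta_3<2/3$ close to $\beta_2$, and lower the tangent slightly. We obtain
$a\in(0,1)$ and $k'\in(0,k)$ such that
\begin{equation}\label{eq:chord}
a<G(\beta_i)<a+k'\beta_i\quad(i=1,3),\qquad G(\beta_2)>a+k\beta_2 .
\end{equation}

\emph{Step 2: the potential on the sphere.} Let $\vt$ be the longitude, $\vp$ the latitude, and
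$\xi^\pm=(\vt^\pm,0)$. For small $\eps>0$ let $W\ge1$ be a smooth function on $\sphere^2$ with
\[
W=U_0(\vt)+4k^2\eps^{-4}\vp^2\qquad\text{for }|\vp|\le1 .
\]
Let $B$ be the disc of radius $\eps^2$ centered at $P=(J,\eps)$. We take a smooth $U$ such that $U=W$
outside $B$ and $a^2=U(P)\le U\le W$ in $B$. Below, constants do not depend on $\eps$.

\emph{Step 3: there are lines for $\beta=\beta_1$ and $\beta=\beta_3$.} Let $y=y_\beta$ and
$\Phi=\beta k'\vp^2/\eps^2$. Define $w(\vt,\vp)$ as the point of $[y(\vt)-\Phi,y(\vt)+\Phi]$ nearest to
$a$. Then $w=a$ for $|\vp|\ge C\eps$ and, by \eqref{eq:chord}, also on $B$ if $\eps$ is small. On
$\{w=a\}$ the subsolution inequality holds because $U\ge a^2$. Elsewhere $w=y\pm\Phi$, $U=W$ and
$|\vp|\le C\eps$, so that
\[
w^2+\frac{|\nabla w|^2}{\beta^2}\le y^2+C\Phi+\frac{(y')^2}{\beta^2\cos^2\vp}+\frac{4k'^2\vp^2}{\eps^4}
\le U_0+(4k'^2+C\eps^2)\frac{\vp^2}{\eps^4}\le U .
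\]
Hence $w\in\Sub_\beta$. On the equator $w=y$ and $U=U_0$. So $\rho w$ increases at unit rate along the
planar line of Step 1, placed on the equator, and this curve is a line for $U$.

\emph{Step 4: there is no line for $\beta=\beta_2$.} Suppose that there is one, for arbitrarily small
$\eps$. Along it $-1<v<f^+$ and, by \eqref{eq:geod},
\begin{equation}\label{eq:budget}
\beta\int_\RR\sqrt{U-v^2}\,|s'|\,d\tau=1+f^+ .
\end{equation}
Crossing a band $\sqrt\eps/2\le\pm\vp\le\sqrt\eps$ would contribute at least $1/(C\eps)$ to the
integral, so $|\vp|<\sqrt\eps$ throughout. By the third property of $U_0$, the curve $s$ cannot cross
the longitudes in $K$ either. Therefore, before meeting $B$, it crosses the strip
$J-2\sqrt\eps\le\vt\le J-\sqrt\eps$. By \eqref{eq:budget} this crossing contains a point $Z$ at which
$\sqrt{U-v^2}\le C/\sqrt\eps$, and thus $|\vp(Z)|\le C\eps^{3/2}$.

Up to $Z$ we have $U\ge1$, and $s$ has length at least $J-o(1)$ as $\eps\to0$. As long as $v<1$,
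\eqref{eq:geod} gives $(\arccos(-v))'\ge\beta|s'|$. Hence $v\ge G(\beta_2)-o(1)$ at $Z$.

On the other hand $\xi^-$ is a local minimum, so $v=b(s)$ for some $b\in\Sub_\beta$, by Lemma
\ref{lem:calibrated}. We have $b(P)\le a$, and
$|\nabla b|\le\beta\sqrt W\le C+2\beta k|\vp|/\eps^2$ for $|\vp|\le1$. We integrate from $P$ to $Z$,
first along a meridian to the equator, then along the equator, and finally along a meridian again.
This gives $b(Z)\le a+k\beta_2+o(1)$, which contradicts \eqref{eq:chord}.

Thus, for small $\eps$, the set $\Ex$ contains $2-2\beta_1$ and $2-2\beta_3$ but not $2-2\beta_2$.
\end{proof}

%======================================
\section{Minimizing Homothetic Motions}\label{sec:homothetic}
%======================================

We first give a global version of the inequality opposite to \eqref{eq:spiral}, with the same
constant. Let $M=\sphere^{d-1}$, $\beta\in(0,1)$, and let $D(s)=\arccos|s\cdot\xi|\in[0,\pi/2]$.

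\begin{lemma}\label{lem:lawlor}
For the potential $\tilde U=c\left(1-\frac{\beta^2}{4}\sin^2D\right)$, $c>0$, the homothetic parabolic
motion along $\xi$ is a free-time minimizer.
\end{lemma}

\begin{proof}
The function $\tilde U$ is smooth and positive. Let $k=\beta/\sqrt2$ and $w=\sqrt c\cos(kD)$. By
concavity $\sin(kD)\ge k\sin D$, so that
\[
w^2+\beta^{-2}|\nabla w|^2\le c\left(1-\tfrac12\sin^2(kD)\right)\le\tilde U .
\]
Since $w(\xi)^2=\tilde U(\xi)$, we have $\beta\ge\beta_*(\xi)$, and Lemma \ref{lem:busemann} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:euler}]
We have $Q(\xi)=V(\xi)$ and $\nabla V(\xi)=-\frac\alpha2\nabla Q(\xi)$. As $\xi$ is central, it is an
eigenvector of $Q$. Therefore $Q(s)\le Q(\xi)(1+\nu\sin^2D)$ on the unit sphere. The function
$t\mapsto t^{-\alpha/2}$ lies above its tangent at $q_j(\xi)$, whence
\[
V(s)\ge V(\xi)-\frac\alpha2\big(Q(s)-Q(\xi)\big)\ge V(\xi)\left(1-\frac{\alpha\nu}{2}\sin^2D\right),
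\qquad|s|=1 .
\]
The assumption on $\nu$ reads $\alpha\nu/2\le\beta^2/4$. Under it $V\ge\tilde U/r^\alpha$, where
$\tilde U$ is as in Lemma \ref{lem:lawlor} with $c=V(\xi)$, and equality holds on the ray through
$\xi$. So the homothetic motion has the same action for the two potentials, while no competitor has
smaller action for $V$ than for $\tilde U/r^\alpha$. This proves sufficiency.

Necessity is the second variation argument of \cite{BaSe,BTV}, which we recall. Let
$\alpha\nu/2>\beta^2/4$, and let $e$ be a unit eigenvector for the largest eigenvalue of $Q$. Then
$e\perp\xi$. In both cases of the statement we can arrange that $e$ is orthogonal to $\xi$ for every
form $q_j$. If there is a single form, this is automatic. In the $N$-body problem $Q$ acts in the same
way on each Cartesian coordinate, so we can choose $e$ with all its $N$ components normal to the
hyperplane.

Consequently $q_j(\xi\cos\vt+e\sin\vt)=q_j(\xi)+(q_j(e)-q_j(\xi))\sin^2\vt$. The function
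$U(\vt)=V(\xi\cos\vt+e\sin\vt)$ thus satisfies $U'(0)=0$ and $U''(0)=-\alpha\nu\,U(0)$. For
$\psi\in\cont_c^\infty(0,\infty)$, the curve $\vt=\eps\psi(\rho)$ changes the length of the ray by
\[
\eps^2\,\frac{f(0)}{2}\int_0^\infty\left(\beta^2\rho^2(\psi')^2-\frac{\alpha\nu}{2}\psi^2\right)d\rho
+o(\eps^2).
\]
The constant in Hardy's inequality $\int\rho^2(\psi')^2\ge\frac14\int\psi^2$ is sharp, so this is
negative for a suitable $\psi$ and small $\eps$.
\end{proof}

\end{document}
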